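\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\D}{\mathrm D}
\newcommand{\R}{\mathrm R}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbb P}

\title{Surface tilings detect noncommutativity in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tiling of a closed orientable surface by bicolored quadrilaterals encodes an incidence theorem that is valid over all fields. Izosimov showed that, for a simple tiling of positive genus, this theorem fails over every noncommutative division ring once the dimension is large compared with the vertex degrees. He conjectured that a bound depending only on the genus suffices, and that dimension three suffices for the torus. We prove this conjecture and show that dimension four suffices in every genus. This bound is optimal: in every sufficiently large genus, we construct a simple tiling whose theorem is true in quaternionic three-space. The result in dimension four extends to all rings with a non-Abelian group of units.
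\end{abstract}

\tableofcontents

\section{Introduction}

Some incidence theorems, such as that of Pappus, force the coordinate ring of a projective space to be commutative. Others, such as that of Desargues, do not. Both kinds can be generated from graphs on surfaces, by the method of Richter-Gebert \cite{RG} and of Fomin and Pylyavskyy \cite{FP}. In the version of \cite{FP}, one labels the vertices of a quadrilateral tiling by points and hyperplanes and attaches an incidence condition to each tile. Over a field, any one of these conditions is a consequence of the others.

Over noncommutative division rings, the outcome depends on the surface. Theorems coming from the sphere survive; see Pylyavskyy and Skopenkov \cite{PS}, and Izosimov \cite{I}, who also describes earlier work of Glynn. In positive genus, Izosimov proved that the theorem of a simple tiling fails when the dimension is at least the largest degree of a white vertex minus one. A Hermitian analogue, also subject to a lower bound on the dimension, appears in \cite{JLL}. Some such bound is necessary, since there are torus tilings whose planar theorems hold over all division rings. It was conjectured in \cite{I} that the bound can be made to depend on the genus alone.

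Here we find the best bound valid for all simple tilings of positive genus: it is four. For the torus it is three. The counterexamples that give these upper bounds come from contracting tiles until two short curves cross. To show that four cannot be lowered, we construct tilings whose graphs are nearly complete bipartite and whose realizations in three-space are too rigid to have a single incoherent tile. This construction is probabilistic and occupies Sections \ref{sec:blow}--\ref{sec:proof}. We end with a variation for rings without division.

\section{Incidence theorems from simple tilings}\label{sec:main}

We follow the conventions of \cite{FP,I}. Throughout, $\D$ is a division ring and $\P^n(\D)$ is the left projective space.

\begin{definition}
A \emph{tiling} is a cell decomposition of a closed, connected, orientable surface into embedded quadrilaterals, called \emph{tiles}, together with a proper coloring of the vertices in black and white. It is \emph{simple} if it has no multiple edges.

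A \emph{realization} in $\P^n(\D)$ places a point at each black vertex and a hyperplane at each white vertex, with the two ends of every edge non-incident. A tile is \emph{coherent} if its two points coincide, or its two hyperplanes coincide, or the line through the points meets the intersection of the hyperplanes. The \emph{theorem of the tiling} in $\P^n(\D)$ asserts that no realization has exactly one incoherent tile.
\end{definition}

Lift the points to vectors $\mathbf A_b$ and the hyperplanes to covectors $\boldsymbol\ell_w$. The \emph{matrix of the realization} is $M(b,w)=\boldsymbol\ell_w(\mathbf A_b)$. Its rank is at most $n+1$, and its entries on edges are non-zero. Changing the lifts rescales rows from the left and columns from the right. By \cite[Proposition 5.14]{I}, a tile $(b,w,b',w')$ is coherent if and only if
\begin{equation}\label{coh}
M(b,w)M(b',w)^{-1}=M(b,w')M(b',w')^{-1},
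\end{equation}
that is, if and only if its $2\times2$ submatrix has rank one. Over a field, the theorem of every tiling is true \cite[Theorem 2.6]{FP}. The known converse is the following.

\begin{theorem}[{\cite[Theorem 5.17]{I}}]\label{old}
If $\D$ is noncommutative, and all white vertices of a simple tiling of positive genus have degree at most $n+1$, then its theorem fails in $\P^n(\D)$.
\end{theorem}

Our main results are the next three theorems.

\begin{theorem}\label{four}
Let $\T$ be a simple tiling of positive genus, and let $n\ge4$. Then the theorem of $\T$ holds in $\P^n(\D)$ if and only if $\D$ is a field. If $\D$ is not a field, any prescribed tile is the only incoherent tile of some realization.
\end{theorem}

\begin{theorem}\label{torus}
The theorem of a simple tiling of the torus holds in $\P^3(\D)$ if and only if $\D$ is a field.
\end{theorem}

\begin{theorem}\label{sharp}
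Let $\D$ be finite-dimensional over its center; for instance, let $\D$ be the quaternions. For every sufficiently large $g$, there is a simple tiling of genus $g$ whose theorem holds in $\P^3(\D)$.
\end{theorem}

A counterexample in one dimension gives counterexamples in all higher dimensions, by appending zero coordinates. For $g\ge1$, let $n_g$ be the least dimension in which the theorems of all simple tilings of genus $g$ fail over all noncommutative division rings.

\begin{corollary}\label{ng}
We have $n_g\in\{3,4\}$ for all $g\ge1$. Moreover, $n_1=3$, and $n_g=4$ for all sufficiently large $g$.
\end{corollary}

To deduce this, we use \emph{connected sums}: remove a tile from each of two tilings and glue the boundaries, matching the colors. This preserves simplicity and adds the genera.

\begin{lemma}\label{sum}
If the theorems of two tilings hold in $\P^n(\D)$, then so does the theorem of their connected sum.
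\end{lemma}

\begin{proof}
Suppose that all tiles are coherent except possibly one in the first summand. By the second theorem, the quadrilateral along which we glued is coherent. Now apply the first theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ng}]
By \cite[Example 6.4]{I}, there is a simple torus tiling whose theorem holds in $\P^2(\D)$ for every $\D$. Lemma \ref{sum} then gives $n_g\ge3$. The rest follows from Theorems \ref{four}--\ref{sharp}.
\end{proof}

\begin{remark}
The finiteness of $n_g$, together with $n_1=3$, is \cite[Conjecture 6.3]{I}. Theorem \ref{four} also proves \cite[Conjecture 6.2]{I}, on $(n+1)$-degenerate tilings, for $n\ge4$ and without the degeneracy assumption. We do not settle that conjecture for $n=2,3$, and we do not determine $n_g$ for the remaining finitely many genera. We also do not know whether Theorem \ref{sharp} holds for division rings of infinite dimension over the center.
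\end{remark}

\section{Counterexamples in dimension four}\label{sec:four}

As in \cite{I}, we work with \emph{connections}, that is, labelings $\phi$ of the edges by elements of $\D^\times$. The \emph{holonomy} of a closed walk is the ordered product of its labels, where a label is inverted if its edge is traversed from white to black. The entries of $M$ on edges form a connection, and \eqref{coh} says that its holonomy around the tile is trivial.

The \emph{row} of $\phi$ at a black vertex $b$ is the function $\phi(b,\cdot)$ on the neighbors of $b$. Suppose that every row is the restriction of a left linear combination of $n+1$ fixed functions on the white vertices. Then $\phi$ comes from a realization in $\P^n(\D)$: the coefficients give the vectors, and the values of the functions give the covectors.

In this section, $a,c\in\D^\times$ are fixed elements with $ac\ne ca$.

\begin{lemma}\label{curves}
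Let $\gamma,\delta$ be co-oriented simple closed curves in general position with respect to a tiling, crossing each other exactly once, inside a tile $T$. Label each edge by the ordered product, from its black end to its white end, of a factor $a^{\pm1}$ for each crossing with $\gamma$ and a factor $c^{\pm1}$ for each crossing with $\delta$, the signs being given by the co-orientations. Then $T$ is the only tile with non-trivial holonomy.
\end{lemma}

\begin{proof}
The curves cut each tile along chords, and the two ends of a chord contribute mutually inverse factors to the cyclic boundary word. Chords that cross no other chord cancel, starting from the outermost ones. Only in $T$ does something remain, namely a commutator of $a^{\pm1}$ and $c^{\pm1}$.
\end{proof}

Call a diagonal of a tile \emph{collapsible} if its ends have only two common neighbors. The following operation is the face contraction of topological graph theory; cf.~\cite{N}.

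\begin{lemma}\label{collapse}
Let $T$ be a tile with a collapsible diagonal in a simple tiling $\T$ of positive genus. Identifying the ends of that diagonal, and flattening $T$ to a path with two edges, gives a simple tiling $\T'$ of the same surface. Every realization of $\T'$ gives a realization of $\T$ with the same incoherent tiles.
\end{lemma}

\begin{proof}
Another tile containing both ends of the diagonal would have the same boundary as $T$, so the surface would be a sphere. Hence the other tiles stay embedded. Collapsibility ensures that no multiple edges arise. Finally, $T$ is coherent whenever the ends of one of its diagonals carry the same label.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Given a tile $T_*$, we construct a realization in $\P^4(\D)$ in which only $T_*$ is incoherent. Let $T=(b,w,b',w')$ be another tile sharing a side $b'w'$ with $T_*$, where $b,b'$ are black. By Lemma \ref{collapse} and induction on the number of tiles, we may assume that neither diagonal of $T$ is collapsible.

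Order the neighbors of $b$ by going around $b$ from $w$ to $w'$ without entering $T$, and do the same for $b'$. Likewise, order the neighbors of $w$, and those of $w'$, from $b$ to $b'$.

\emph{Case 1: two common neighbors $x,y$ of $b,b'$ occur in different orders at $b$ and at $b'$.} The diagonal $bb'$ and the paths $bxb'$, $byb'$ then form a theta graph whose neighborhood is a torus with one hole. The union of the open stars of $b,b',x,y$ is connected and contains this graph and the interior of $T_*$. So it contains two simple closed curves crossing once, and by an isotopy within it we can move the crossing into $T_*$. The connection of Lemma \ref{curves} equals $1$ on every edge avoiding $b,b',x,y$. Its rows are therefore combinations of five functions: the constant $1$, the indicators $\mathbf 1_x,\mathbf 1_y$, and arbitrary extensions of the rows $b,b'$.

The case of different orders at $w$ and $w'$ is symmetric.

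\emph{Case 2: for both diagonals, the two orders agree on common neighbors.} Let $z\ne w,w'$ be a common neighbor of $b,b'$. Let $y$ be the last common neighbor of $w,w'$ before $b'$; by assumption, $y\ne b$. Let $\gamma$ be the union of the diagonal $bb'$ and the path $b'zb$, pushed slightly toward the side on which the corner $w'$ of $T$ lies. Let $\delta$ be the union of the diagonal $ww'$ and the path $w'yw$, pushed in the same way toward $b'$. These curves cross once, in $T$. With suitable co-orientations, the factors in Lemma \ref{curves} are as follows:
\begin{itemize}
\item $a$ on the edges at $b$ or $b'$ that come after $z$, and $a^{-1}$ on some edges $vz$ with $v\ne b,b'$;
\item $c$ on the edges at $w$ or $w'$ that come after $y$, and $c^{-1}$ on some edges $yx$ with $x\ne w,w'$.
\end{itemize}
In particular, the sides $bw,\ bw',\ b'w,\ b'w'$ have labels $1,\ a,\ c,\ ac$. Replace the last label by $ca$. This makes $T$ coherent and $T_*$ incoherent, and affects no other tile.

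Since the orders at $b$ and $b'$ agree, there is a function $f$ with values in $\{1,a\}$ that gives the factors contributed by $\gamma$ to both rows $b$ and $b'$. Put $h=\mathbf 1_w+a\mathbf 1_{w'}$. Then the row $b$ is given by $f$, and the row $b'$ by $f+(c-1)h$.

Now let $v\ne b,b',y$ be black. Its row equals $1$ outside $z,w,w'$. If $v$ is adjacent to both $w$ and $w'$, its row equals $1$ at these two vertices as well, by the choice of $y$. If $v$ is adjacent to only one of them, the entry there can be adjusted by a multiple of $h$. So the row $v$ is a combination of $1,\mathbf 1_z,h$. Hence all rows are combinations of $1,\mathbf 1_z,h,f$, and an extension of the row $y$.
\end{proof}

\section{Tilings of the torus}

Irreducible quadrangulations of the torus were classified by Nakamoto \cite{N}. We need only a small part of that information, and prove it directly.

\begin{proof}[Proof of Theorem \ref{torus}]
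Let $\D$ be noncommutative. By Lemma \ref{collapse}, we may assume that no diagonal is collapsible. In particular, no vertex has degree two. The average degree is four, and if all degrees equal four, Theorem \ref{old} applies. So assume that some vertex $v$ has degree three.

Since there are no vertices of degree two, the tiles at $v$ form an embedded hexagon $h_0\dots h_5$. Since the diagonals at $v$ are not collapsible, opposite vertices of this hexagon are adjacent. We obtain a subgraph $K_{3,3}$. Its boundary walks are the given hexagon and the two hexagons $h_ih_{i+1}h_{i+4}h_{i+5}h_{i+2}h_{i+3}$, $i=0,1$. Its neighborhood thus has genus one, so it cuts the torus into three hexagonal disks.

Let $b$ be an interior vertex of one such disk $\Delta$, say a black one. Let $bb'$ be a diagonal of a tile, and let $z$ be a common neighbor of $b,b'$ outside that tile. The closed curve formed by the diagonal and the path $b'zb$ crosses the analogous curve for the white diagonal exactly once. So it does not lie in $\Delta$. The diagonal and the edge $bz$ do lie in $\Delta$, so the edge $b'z$ does not. By simplicity, $b'$ and $z$ are then opposite vertices of $\partial\Delta$.

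Consecutive tiles at $b$ give different vertices $b'$, as no vertex has degree two. If only two vertices $b'$ occurred, they would alternate around $b$, and four of the diagonals would form two closed curves in $\Delta$ crossing once. Hence all three black vertices of $\partial\Delta$ occur, and $b$ is adjacent to all three white ones. These three edges cut $\Delta$ into quadrilaterals, which leaves no room for a second interior vertex adjacent to three boundary vertices of one color.

The tiling therefore has at most nine vertices, and at most four of one of the colors. So every connection extends to a matrix of rank at most four, and Lemma \ref{curves} gives a counterexample.
\end{proof}

\section{Blow-ups of tilings}\label{sec:blow}

We now begin the proof of Theorem \ref{sharp}. Call a simple tiling \emph{strict} if no two tiles have the same pair of opposite vertices. In a strict tiling, two vertices lie in at most two common tiles. The \emph{link} of a vertex is the cycle formed by its neighbors, and an \emph{arc} is a set of consecutive vertices in a link.

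We start from a strict tiling that encodes Heffter's map over a finite field \cite{H}. Fix a large prime $q\equiv5\pmod 8$ and a primitive root $\alpha\in\F_q$. The black vertices and the white vertices of $\T_0$ are two copies of $\F_q$. A black $x$ is adjacent to a white $y$ when $x\ne y$. The tiles, each listed once from each of its black vertices, are
\[
(x,\ x+d,\ x+(1+\alpha)d,\ x+\alpha d),\qquad d\ne0.
\]
Passing to the next edge counterclockwise multiplies the difference $y-x$ by $\alpha$ at a black vertex and by $-\alpha^{-1}$ at a white one. Both are primitive roots, so we get a closed oriented surface. A diagonal determines $\pm d$, and hence its tile, so $\T_0$ is strict.

Give the edge from a black $x$ to the white $x+\alpha^j$ the direction $\mathrm i^j\in\mathbb C$. Since $(q-1)/2\equiv2\pmod4$, every tile becomes a unit square. We may thus speak of horizontal and vertical edges, and of a vertex lying \emph{south} of a neighbor. Gluing the tiles along vertical edges arranges them into horizontal \emph{cylinders}.

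\begin{lemma}\label{heffter}
For suitable $q$ and $\alpha$, the tiling $\T_0$ has the following properties.
\begin{enumerate}
\item[(a)] For any set of at most five vertices of one color, some vertex lies south of each of them.
\item[(b)] If $e_1,e_2$ are sides of tiles at a vertex $u$, and neither contains $u$, then the black end of one of them is adjacent to the white end of the other.
\item[(c)] The top boundary of each cylinder passes through every vertex exactly once, and so does the bottom boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x_1,\dots,x_j$ be distinct, with $j\le5$. By Weil's character sum bound \cite[Theorem 5.41]{LN}, there are $4^{-j}q+O(\sqrt q)$ elements $y$ with all $y-x_i$ in a given coset of the fourth powers.

(b) Translate $u$ to $0$, and write $e_i=(x_i,y_i)$ with $x_i$ black. The ratio $y_i/x_i$ is $1/(1+\alpha)$ or $\alpha/(1+\alpha)$ if $u$ is black, and $1-\alpha$ or $1-\alpha^{-1}$ if $u$ is white. If $x_1=y_2$ and $x_2=y_1$, the product of the two ratios is $1$. This happens for at most twelve values of $\alpha$, which we avoid.

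(c) Along a boundary, the differences $y-x$ alternate between two values with ratio $\alpha^2$. So the vertices of each color form a non-constant arithmetic progression in $\F_q$.
\end{proof}

We next replace each vertex by many. The construction is in the spirit of Bouchet's covering triangulations \cite{Bo}.

\begin{definition}
An \emph{array} on a finite set $V$ is a subset of $V^4$ that projects bijectively onto each pair of coordinates. Let $\B$ be a strict tiling, and choose an array on $V$ for each tile, with coordinates indexed by its vertices. Replace every vertex $v$ by the \emph{fiber} $\{v\}\times V$, every edge by a complete bipartite graph, and every tile by the quadrilaterals listed in its array. If all links are connected, the result is a strict tiling, called a \emph{blow-up} of $\B$.
\end{definition}

Adjacency and directions in a blow-up are pulled back from $\B$. Two vertices lying over distinct vertices of a tile $T$ belong to exactly one tile over $T$. Both facts persist for iterated blow-ups. We denote projections by bars.

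\begin{lemma}\label{linear}
Let $\B$ be an iterated blow-up of $\T_0$ with property \textup{(c)} of Lemma \ref{heffter}. For every sufficiently large prime $P$, there is a blow-up of $\B$ with fiber $\F_P$ that again has property \textup{(c)} and satisfies
\begin{equation}\label{sparse}
\sum_{T\in Y}\bigl(|T\cap A|-2\bigr)\le|A|-2
\end{equation}
whenever $A$ is a set of vertices and $Y$ is a non-empty set of tiles with distinct projections to $\B$, each having at least two vertices in $A$.
\end{lemma}

\begin{proof}
Choose pairwise independent linear forms $\lambda_v$ on $\F_P^2$, one for each vertex of $\B$, and independent uniformly random constants $c_{T,v}\in\F_P$. Give $T$ the array
\[
\{(\lambda_v(z)+c_{T,v})_{v\in T}: z\in\F_P^2\}.
\]
Crossing an edge $uv$ from $T$ to $T'$ translates $z$ by the vector on which $\lambda_u,\lambda_v$ take the values $c_{T,u}-c_{T',u}$ and $c_{T,v}-c_{T',v}$.

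Let $t$ be the total translation around a vertex $v$. Then $\lambda_v(t)=0$. For a side $uv$ of a tile $T$, the constant $c_{T,u}$ enters $\lambda_u(t)$ with coefficient $\pm1$. So $t\ne0$ with probability $1-o(1)$, and then all links over $v$ are connected. Similarly, if $t$ is the total translation around a cylinder, then with probability $1-o(1)$ we have $\lambda_u(t)\ne0$ for every vertex $u$. This gives (c).

For \eqref{sparse}, we may assume that each vertex of $A$ lies in a tile of $Y$. Fix the projection of $Y$, the positions in its tiles occupied by $A$, and the coincidences among these positions. The number of such data does not depend on $P$. A given choice of fiber coordinates for $A$ extends to the required tiles with probability $P^{-\sum(|T\cap A|-2)}$. Successful choices come in families of size $P^2$, obtained by adding $\lambda_v(z)$ over every $v$. So data violating \eqref{sparse} occur with probability at most $1/P$.
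\end{proof}

Iterating Lemma \ref{linear}, we obtain tilings $\T_0,\T_1,\T_2,\dots$, each a blow-up of the previous one.

\begin{definition}
A \emph{gallery} of length $m\ge1$ is a sequence $T_0,e_1,T_1,\dots,e_m,T_m$, where $T_{j-1},T_j$ are the two tiles at the edge $e_j$ and $e_j\ne e_{j+1}$. It is a \emph{return} if some vertex outside $e_1$ belongs to both $T_0$ and $T_m$.
\end{definition}

Every cycle in the dual graph is a return, and returns project to returns.

\begin{lemma}\label{return}
Neither $\T_i$ nor any of its iterated blow-ups has a return of length at most $i$.
\end{lemma}

\begin{proof}
It suffices to show that a shortest return in $\T_{i+1}$ cannot project to a shortest return in $\T_i$. Consider a shortest return in any tiling, with common vertex $v$. Then $v$ lies on no $e_j$, since otherwise we could stop at $T_{j-1}$. Also, the tiles are distinct. Indeed, if $T_j=T_k$ with $k-j>0$ minimal, then $e_k\ne e_{j+1}$, and an end of $e_k$ outside $e_{j+1}$ makes $T_j,\dots,T_{k-1}$ a shorter return.

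So if both returns were shortest, we could apply \eqref{sparse} to the tiles of the one in $\T_{i+1}$, with $A$ consisting of $v$ and the ends of all $e_j$. But the left side is at least $2+\sum_j|e_{j+1}\setminus e_j|\ge|A|-1$.
\end{proof}

\section{Random blow-ups}

From now on, $\D$ is finite-dimensional over its center, $V=\F_3^k$, and $N=3^k$ is large. Consider matrices whose rows are indexed by two copies of $V$, and whose columns are indexed by two more. A quadruple $(b,w,b',w')\in V^4$ selects a $2\times2$ submatrix, and we call it coherent if \eqref{coh} holds. A \emph{line} of a matrix is a row or a column.

We first construct an array that forces such a matrix to have rank one almost everywhere. The idea of modifying an algebraic design by local switches is familiar from Keevash's work \cite{K}.

\begin{lemma}\label{rigid}
For large $N$, there is an array $\O\subset V^4$ with the following property. Let $M$ be a $2N\times2N$ matrix over $\D$ of rank at most four, with no zero entries. If at most one member of $\O$ is incoherent, then $M$ has rank one after deleting at most $\log^4N$ lines.
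\end{lemma}

\begin{proof}
Implied constants in this proof may depend on $\D$.

\emph{Step 1: a random array.} Start with the array $\{(x,y,x+y,x-y)\}$. For $Q=(x,y,x+y+s,x-y+t)\in V^4$, let $\Lambda$ be the span of $s,t$, and call $(x+\Lambda)\times(y+\Lambda)$ the \emph{patch} of $Q$. To \emph{switch} at $Q$ is to add $(0,0,s,t)$ to all members whose first two coordinates lie in the patch. The projection of these members to any two coordinates is a product of cosets of $\Lambda$. So switches with disjoint patches produce an array, and this array contains the quadruples at which we switched.

Say that two quadruples \emph{conflict} if their patches meet. Each quadruple conflicts with at most $\kappa N^2$ quadruples, where $\kappa=81^2$. Sample $\lfloor N^2/4\kappa\rfloor$ independent uniform quadruples, and switch at each one that conflicts with no earlier sample. We claim that the resulting array satisfies
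\begin{equation}\label{hit}
\Pr(\O\cap I=\varnothing)\le2\exp\bigl(-\Omega(|I|/N^2)\bigr)\qquad\text{for every }I\subset V^4.
\end{equation}
Let $X_i$ count the members of $I$ conflicting with the $i$th sample. These variables are independent, bounded by $\kappa N^2$, and have total mean at most $|I|/4$. By Chernoff's bound, their sum exceeds $|I|/2$ with probability $\exp(-\Omega(|I|/N^2))$. As long as the partial sum is at most $|I|/2$, the next sample is a non-conflicting member of $I$ with probability at least $|I|/2N^4$. This proves \eqref{hit}.

\emph{Step 2: counting patterns.} Over any field, $m$ polynomials of degree at most $d$ in $r$ variables have at most $\binom{md+r}{r}$ zero-patterns \cite{RBG}. A matrix of rank at most five with $t\le4N$ lines is parametrized by $O(t)$ elements of the center. Vanishing of an entry and coherence of a quadruple are each expressed by $O(1)$ equations of bounded degree, after clearing inverses by norms. Hence these matrices have $N^{O(t)}$ possible supports, and there are $N^{O(N)}$ possible sets of incoherent quadruples for $M$.

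Apply \eqref{hit} to each of the latter sets, with any one member removed. With probability $1-o(1)$, every $M$ as in the lemma has $O(N^3\log N)$ incoherent quadruples.

Choose $Q_0=(b_0,w_0,b_0',w_0')$, and rescale so that the row $b_0'$ and the column $w_0'$ consist of ones. An entry equals $1$ provided that the four quadruples obtained from $Q_0$ by substituting its row, its column, both, or neither are coherent. Averaging over $Q_0$, we can arrange that only $O(N\log N)$ entries differ from $1$. Let $X$ be $M$ minus the all-ones matrix. Its rank is at most five.

\emph{Step 3: deleting lines.} The \emph{degree} of a line is its number of non-zero entries in the current submatrix of $X$. Repeatedly delete a line of largest degree, in batches of $K=\lceil\log^2N\rceil$ lines. Let $X_j$ be the matrix after $j$ batches, and $\Delta_j$ its largest degree. Then $\Delta_1=O(N/\log N)$. Since five rows span the row space, and likewise for columns, $X_j$ has at most $10\Delta_j$ non-zero lines.

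Stop at the first $j\ge1$ for which $\Delta_j<\log^3N$ or $\Delta_{j+1}\ge\Delta_j/2$. Then $j=O(\log N)$. If $\Delta_j<\log^3N$, delete the non-zero lines of $X_j$, and we are done.

Otherwise, $X_j$ has at least $K\Delta_j/2$ non-zero entries. Let $I$ consist of the quadruples that contain such an entry and whose other two lines are zero lines of $X_j$. Each of them has exactly one entry of $M$ different from $1$, so it is incoherent. We have $|I|=\Omega(K\Delta_jN^2)$. The set $I$ is determined by the $O(\log^3N)$ deleted lines and the support of $X_j$, so for given $\Delta_j\ge\log^3N$ there are $N^{O(\Delta_j)}$ possibilities. By \eqref{hit}, with probability $1-o(1)$ the array $\O$ meets every such set at least twice. So this case does not occur.
\end{proof}

We now use $\O$ on all tiles at once. A \emph{corner} of a blow-up of $\B$ is a pair $(v,e)$, where $v$ is a vertex of the blow-up and $e$ is a vertical edge of $\B$ at $\bar v$. Each tile has four corners, given by its vertices and the vertical sides of its projection.

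\begin{lemma}\label{random}
Let $\B=\T_r$. For large $N$, there is a blow-up $\T$ of $\B$ whose arrays are obtained from $\O$ by permuting $V$ in each coordinate, with black vertices as rows, such that the following hold. Statements \textup{(a)} and \textup{(b)} also hold for white vertices.
\begin{enumerate}
\item[(a)] Let $b\ne b'$ be black, and let $E,E'$ be unions of at most $t$ arcs in their respective links, with $|E|,|E'|\le N^{1/10}$. Then at most $60t$ vertices of $E\cap E'$ lie south of both $b$ and $b'$.
\item[(b)] Let $b_0,\dots,b_j$, $j\le4$, be distinct black vertices, and let $\omega\in\B$ lie south of every $\bar b_i$. Let $J_i$ be an arc in the link of $b_i$, with $|J_0|\ge N^{1/20}$ and $|J_i|\ge N^{0.99}$ for $i>0$. Then these arcs have a common vertex over $\omega$.
\item[(c)] For every set $A$ of at most $N^{1/10}$ vertices, there is a set of at most $10|A|$ corners such that every tile with at least three vertices in $A$ has one of these corners.
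\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.} Choose a permutation $\pi_{e,v}$ of $V$ for each end $v$ of each vertical edge $e$ of $\B$. On each tile, relabel the four fibers by the permutations of its vertical sides. Then use the array $\O$, with coordinates in the order top black, top white, bottom black, bottom white.

Two lifted tiles sharing a vertical edge correspond to the same member of $\O$. Suppose that the link of $(v,x)$ passes from a horizontal neighbor $(u,y)$, through two such tiles, to the next horizontal neighbor $(u',y')$. Then
\begin{equation}\label{step}
y'=\pi_{f',u'}^{-1}\pi_{f,u}(y),
\end{equation}
where $f,f'$ are the other vertical sides of the two tiles of $\B$. This does not depend on $x$. So all links over $v$ are connected exactly when the product $\mu_v$ of the permutations \eqref{step} around $v$ is an $N$-cycle.

Fix a cylinder $C_0$. Choose all permutations independently and uniformly, except those at the top ends of the vertical edges of $C_0$. Number the black vertices $1,\dots,m$ along the top of $C_0$, and let $\rho_i$ be the unchosen permutation at the white vertex preceding the $i$th one. Then $\mu_i=g_i\rho_{i+1}^{-1}\rho_i$, with $g_i$ already determined. These equations can be solved for the $\rho_i$ whenever
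\[
g_m^{-1}\mu_m\cdots g_1^{-1}\mu_1=1.
\]
After conjugating the $\mu_i$, we thus need to write $g_1\cdots g_m$ as a product of $m$ $N$-cycles. This permutation is even, because each $\pi_{e,v}$ occurring in it occurs twice. Since $N$ is odd and every even permutation is a product of two $N$-cycles \cite{Be}, a solution exists. Treat the white vertices in the same way.

Finally, for each cylinder $C$ and each color, compose all permutations at the top vertices of $C$ of that color, on the left, with one further independent uniform permutation. This leaves \eqref{step} unchanged, so we still have a tiling.

For (a) and (b), condition on everything except these last permutations $\sigma_C$ for the white color. The sequence of horizontal neighbors in every link is then fixed, and we use it to number the positions in the link. Let $\omega$ lie south of $\bar b$, with the edge $\bar b\omega$ in the cylinder $C$. The positions over $\omega$ in the link of $b$ are indexed by $y\in V$, so that the vertex in position $y$ is
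\[
G_{b,\omega}(\sigma_C(y)),
\]
where $G_{b,\omega}$ is a fixed bijection from $V$ to the fiber of $\omega$. If $b\ne b'$ give the same cylinder for $\omega$, then $\bar b=\bar b'$, since $\omega$ occurs once on the bottom of $C$. In that case, since $\O$ is an array,
\begin{equation}\label{differ}
G_{b,\omega}(x)\ne G_{b',\omega}(x)\qquad\text{for all }x\in V.
\end{equation}

(a) There are at most $N^{12t}$ choices of $b,b'$ and of the positions of the arcs. Each common southern vertex gives an equation $G_{b,\omega}(\sigma_C(y))=G_{b',\omega}(\sigma_{C'}(y'))$, and $(C,y)\ne(C',y')$ by \eqref{differ}. Each pair $(C,y)$ occurs in at most two equations, since a vertex occurs once on the top of $C$. So among $60t$ equations there are $20t$ with no pair in common. An equation is specified by two positions, in at most $N^{1/5}$ ways. The probability of failure is therefore at most
\[
\sum_{t\ge1}N^{12t}\bigl(N^{1/5}\cdot 2/N\bigr)^{20t}=o(1).
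\]

(b) The part of $J_i$ over $\omega$ is $G_{b_i,\omega}(\sigma_{C_i}(I_i))$ for a fixed set $I_i$ of size $\Omega(|J_i|)$, with constants depending on $\B$. Perform $\lfloor N^{0.045}\rfloor$ trials. In each, take $y\in I_0$ whose image has not been revealed, reveal $w=G_{b_0,\omega}(\sigma_{C_0}(y))$, and then reveal $\sigma_{C_i}^{-1}G_{b_i,\omega}^{-1}(w)$ for $i>0$. These evaluations are distinct by \eqref{differ}, and with probability $1-o(1)$ none has been revealed before. So, given the past, $w$ lies in all the arcs with probability $\Omega(N^{-0.04})$. All trials fail with probability $\exp(-\Omega(N^{0.005}))$, while there are only polynomially many choices of vertices and arcs.

(c) We no longer condition. The permutations of the vertical edges outside $C_0$ are independent and uniform. Suppose $|A|=a\ge1$, and there are $2a$ tiles not lying over $C_0$, each with three vertices in $A$ and no two sharing a corner. Three vertices determine the tile of $\B$, and they lie in a lifted tile only if the permuted label at one of their corners takes a value determined by the other two. So the probability that this happens for some $A$ is at most
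\[
\sum_{1\le a\le N^{1/10}}\bigl(O(N)\bigr)^a\,a^{6a}\,(2/N)^{2a}=o(1).
\]
A maximal family of such tiles therefore has at most $8|A|$ corners. Add the $2|A|$ corners $(v,e)$ with $v\in A$ and $e$ in $C_0$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec:proof}

Let $L$ be a large integer, let $\B=\T_{3L}$, and let $\T$ be given by Lemma \ref{random}, with $N$ large in terms of $\B$ and $\D$. \emph{Implied constants in this section depend only on $q$.} Let $M$ be the matrix of a realization of $\T$ in $\P^3(\D)$ in which all tiles except possibly $T_*$ are coherent. We will confine the difference between $M$ and a flat connection to a disk or an annulus around $T_*$, and conclude that $T_*$ is coherent.

\subsection*{A flat background}

Apply Lemma \ref{rigid} over each tile of $\B$, and let $U_0$ be the set of all deleted vertices. Then $|U_0|\le\log^5N$. Outside $U_0$, two rows in the same fiber are proportional over each tile at that vertex of $\B$. The factor is the same for consecutive tiles, since they share an edge. The same holds for columns. After rescaling, we thus have
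\[
M(b,w)=M_0(\bar b,\bar w)
\]
on all edges avoiding $U_0$, where $M_0$ is a connection on $\B$ that is \emph{flat}, that is, satisfies \eqref{coh} on every tile. We also write $M_0$ for its pullback to $\T$.

Let $U$ be any set of vertices such that $M=M_0$ on all edges avoiding $U$. Cut the link of a vertex $v$ at $T_*$ and at every tile containing a vertex of $U\setminus\{v\}$. This gives at most $2|U|+1$ arcs, which we call \emph{$U$-arcs}. Those with more than one vertex avoid $U$. By \eqref{coh} and the flatness of $M_0$, the ratio $M(b,w)M_0(\bar b,\bar w)^{-1}$ is constant on each $U$-arc of a black vertex $b$, and symmetrically for white vertices.

Rescale each line in $U_0$ so that this ratio is $1$ on its longest $U_0$-arc. Let $Z$ be the set of edges on which $M\ne M_0$. We may assume $Z\ne\varnothing$. From now on, let $U$ be a smallest set of vertices meeting all edges of $Z$, and put $s=|U|\le\log^5N$. Cutting the longest $U_0$-arc of a vertex $v$ at $U$, we find a \emph{main arc}: it has length at least $N^{0.99}$, avoids $U$, and is joined to $v$ by no edge of $Z$.

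Call a black $b\in U$ \emph{free} if its row, restricted to the columns outside $U$, is not a left linear combination of the other rows so restricted. Define free white vertices symmetrically. Let $F$ be the set of free vertices, and let $M'$ be $M$ with their lines deleted. Restoring a free line always increases the rank, so
\begin{equation}\label{rank}
\operatorname{rank}M'\le4-|F|.
\end{equation}
In particular, $|F|\le3$. Let $Z'$ be the set of edges of $Z$ avoiding $F$. Since $M_0$ is flat,
\begin{equation}\label{leaf}
\text{a tile with exactly one side in $Z'$ is $T_*$ or contains a free vertex.}
\end{equation}

\subsection*{Bounding the remaining edges}

\begin{lemma}\label{degree}
Every vertex outside $F$ lies on $O(s)$ edges of $Z$.
\end{lemma}

\begin{proof}
This is clear outside $U$. Let $b_0\in U\setminus F$, say black. On the columns outside $U$, there is a linear relation with non-zero coefficients among distinct rows $b_0,\dots,b_j$, where $j\le4$. So two such columns cannot differ in exactly one of these rows. Put
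\[
E_i=\{w\notin U: b_iw\in Z\}.
\]
This is a union of at most $2s+1$ arcs. By Lemma \ref{heffter}(a), some vertex $y$ of $\T_0$ lies south of the projections of all $b_i$. By Lemma \ref{random}(b), the fiber of each vertex of $\B$ over $y$ contains a vertex lying in the main arcs of all $b_i$. Comparing with its column, we see that no vertex over $y$ lies in exactly one $E_i$.

By Lemma \ref{random}(b) again, no $E_i$ can then contain an arc of length at least $N^{1/20}$. Hence $|E_i|\le N^{1/10}$. Each vertex of $E_0$ over $y$ lies in another $E_i$, so Lemma \ref{random}(a) bounds the number of these vertices by $240(2s+1)$. Every $(q-1)$th vertex in the link of $b_0$ lies over $y$. Therefore $|E_0|=O(s)$.
\end{proof}

\begin{lemma}\label{bounded}
If $L$ is large enough in terms of $q$, then $|Z'|=O(1)$.
\end{lemma}

\begin{proof}
Let $A$ be the set of ends of edges of $Z'$, which we may assume non-empty. We estimate $|Z'|$ from both sides.

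Split $\F_q$ at random into two parts. Among the vertices outside $F$, keep the black ones over the first part and the white ones over the second. The kept vertices span a complete bipartite graph, and each edge of $Z'$ is kept with probability $1/4$. On these vertices, $M_0$ is a submatrix of $M$ with repeated lines. So $M-M_0$ has rank at most eight there, and its support is the kept part of $Z'$. By Lemma \ref{degree}, it has $O(s)$ non-zero lines. Taking expectations gives
\[
|A|=O(s).
\]
By K\H onig's theorem, $Z'$ has a matching with at least $s-3$ edges, and some splitting keeps at least a quarter of them. Among any nine kept matching edges, two are joined by an edge of $Z'$, since otherwise $M-M_0$ would have an invertible diagonal $9\times9$ submatrix. Tur\'an's theorem gives
\begin{equation}\label{lower}
|Z'|\ge\Omega(s^2)-O(s).
\end{equation}

For the upper bound, fix $0<\varepsilon<1$. Call a vertex of $\B$ \emph{heavy} if its fiber contains more than $\varepsilon|A|$ vertices of $A$. Let $H$ be the set of tiles of $\B$ with at least two heavy vertices, so that $|H|\le\varepsilon^{-2}$. Call a tile of $\T$ \emph{stray} if it has exactly one side in $Z'$, or if it has more and does not lie over $H$.

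By \eqref{leaf}, there are at most $7|A|$ stray tiles of the first kind. One of the second kind has at least three vertices in $A$, so it has one of the corners $(v,e)$ of Lemma \ref{random}(c). It also has a vertex of $A\setminus\{v\}$ in a fiber that is not heavy. Given the corner, there are two choices for the tile of $\B$ and at most $3\varepsilon|A|$ for that vertex, and these determine the tile. So the number of stray tiles is at most
\[
S(\varepsilon)=60\varepsilon|A|^2+7|A|.
\]

Let $z(e)$ count the edges of $Z'$ over an edge $e$ of $\B$. For a side $e$ of a tile $T$ of $\B$,
\[
z(e)\le\#\{\text{stray tiles over }T\}+\sum_{e'}z(e'),
\]
where the sum is over the other sides of $T$, and can be omitted if $T\notin H$. Apply the same inequality to each $e'$ and the tile on its other side, and continue. If $L\ge|H|+1$, Lemma \ref{return} shows that no tile is reached twice. Hence $z(e)\le S(\varepsilon)$ for every $e$.

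Using $\varepsilon^3$ in place of $\varepsilon$, we get $z(e)\le S(\varepsilon^3)$, provided that $L\ge\varepsilon^{-6}+1$. Every edge of $Z'$ is a side of a stray tile or lies over a side of a tile of $H$. Therefore
\[
|Z'|\le4S(\varepsilon)+4\varepsilon^{-2}S(\varepsilon^3)\le480\varepsilon|A|^2+56\varepsilon^{-2}|A|.
\]
For $\varepsilon$ small in terms of $q$, comparison with \eqref{lower} gives $s=O(1)$, and hence $|Z'|=O(1)$.
\end{proof}

The bound in Lemma \ref{bounded} does not depend on $L$. We may therefore fix $L$ so that $|Z'|\le L$ for every realization under consideration.

\subsection*{Strips and bridges}

For a set of edges, form the subgraph of the dual graph consisting of these edges and the tiles at them. Call its components \emph{strips}. By Lemma \ref{return}, each strip of $Z'$ is a tree and has at most one tile at each free vertex. If $F=\{u_1,u_2\}$, a \emph{bridge} is a gallery in a strip of $Z'$ from a tile at $u_1$ to a different tile at $u_2$. A strip contains at most one bridge.

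\begin{lemma}\label{rect}
Suppose that $|F|=2$ and $Z'\ne\varnothing$. Then, after rescaling whole fibers, $M_0=1$. Moreover, if $b_1w_1,\,b_2w_2\in Z'$ and $b_1$ is adjacent to $w_2$, then $b_1w_2\in Z'$.
\end{lemma}

\begin{proof}
By \eqref{rank}, $M'$ has rank at most two. In each fiber over $\B$, choose a representative that is not in $F$ and lies on no edge of $Z'$. Let $bw\in Z'$. The row $b$ and the row of its representative agree in all representative columns adjacent to $b$, but differ in the column $w$. So these columns of $M'$ do not span the column $w$, and they must be proportional. Thus $M_0$ can be rescaled to $1$ on the subgraph of $\B$ spanned by all black vertices and the neighbors of $\bar b$.

The same holds for the subgraph spanned by all white vertices and the neighbors of $\bar w$. These two subgraphs have connected intersection, so we can make $M_0=1$ on both. The remaining edges all lie over a single edge of $\T_0$. A tile has at most one of them, so $M_0=1$ on them by flatness.

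If the second assertion failed, the rows $b_1,b_2$ and the columns $w_1,w_2$, together with a suitably adjacent representative row and column, would give a submatrix
\[
\begin{pmatrix}1&1&1\\1&x&1\\1&*&y\end{pmatrix},\qquad x,y\ne1,
\]
of $M'$. This matrix has rank three.
\end{proof}

\begin{lemma}\label{bridge}
There is at most one bridge.
\end{lemma}

\begin{proof}
Suppose there are two. The strips of $Z'$ have at most $2L$ tiles in total. So there is an $i$ with $L<i\le3L$ such that these tiles have equally many images in $\T_i$ and in $\T_{i-1}$. In this proof, bars denote projections to $\T_i$, and $\bar Z$ is the image of $Z'$. It inherits the second property in Lemma \ref{rect}.

\emph{The strips of $\bar Z$ are paths.} They are trees by Lemma \ref{return}. Call a leaf a \emph{$u_j$-leaf} if it contains $\bar u_j$ outside its side in $\bar Z$. In that case, no other tile of the strip contains $\bar u_j$, again by Lemma \ref{return}. By \eqref{leaf}, every leaf is a $u_1$-leaf, a $u_2$-leaf, or $\bar T_*$. So a strip has at most three leaves. A tile with two opposite sides in $\bar Z$ has all four sides there, which would force four leaves. Hence each strip is a path, and its consecutive edges share a vertex.

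\emph{The bridges project into different strips.} Otherwise, we may assume that their common strip has a $u_1$-leaf $\bar T$, with side $\bar e\in\bar Z$. The bridges then begin at two different tiles over $\bar T$. These share $u_1$, and hence no other vertex. So the first edges $b_1w_1,\,b_2w_2$ of the bridges are disjoint and lie over $\bar e$. By Lemma \ref{rect}, $b_1w_2$ and $b_2w_1$ belong to $Z'$.

Consider the two tiles over $\bar T$ at these last two edges. They are distinct, and each has exactly one side in $Z'$. Neither contains $u_1$, since a tile over $\bar T$ is determined by two vertices. Neither contains $u_2$, since then the projection of a reversed bridge would be a return. By \eqref{leaf}, both equal $T_*$, which is absurd.

\emph{Counting.} By Lemmas \ref{heffter}(b) and \ref{rect}, the first edges of the bridges lie in the same connected component of the graph $Z'$. So both projected bridges lie in one component $G$ of the graph $\bar Z$. Let $Y$ be the set of tiles of the strips of $G$, and let $A=V(G)\cup\{\bar u_1,\bar u_2\}$. By the choice of $i$, inequality \eqref{sparse} applies.

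Every tile of $Y$ has at least three vertices in $A$, except possibly a leaf that is not a $u_j$-leaf for either $j$. Call such a leaf \emph{bad}; it can only be $\bar T_*$. A strip with $m$ edges thus contributes at least $m+1$ to the left side of \eqref{sparse}, or at least $m$ if it has a bad leaf. If neither bridge projects into a strip with a bad leaf, the total is at least
\[
|E(G)|+2\ge|V(G)|+1\ge|A|-1.
\]
If one does, we lose $1$ in this estimate. However, a projected bridge cannot end at a bad leaf, so one of its ends is an inner tile $T$ of the strip, containing some $\bar u_j$. If $\bar u_j\notin V(G)$, then $|T\cap A|=4$. If $\bar u_j\in V(G)$, then $|A|\le|V(G)|+1$. Either way the total is again at least $|A|-1$, contradicting \eqref{sparse}.
\end{proof}

\subsection*{End of the proof}

If $|F|=3$, then $M'$ has rank one by \eqref{rank}. In this case, rescale so that $M=1$ on all edges avoiding $F$, and replace $M_0$ by $1$ and $Z'$ by the empty set.

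In all cases, consider the union of the open stars of the free vertices and the strips of $Z'$, where a strip is regarded as the union of its open tiles and open edges. On every edge outside this union, $M=M_0$. If the union does not contain the interior of $T_*$, then $T_*$ is coherent. Otherwise, let $R$ be the component containing it.

The stars and strips are open disks. Their non-empty intersections are contractible, because $\T$ is strict and a strip meets a star in at most one tile. By the nerve lemma, $R$ has first Betti number at most one. Indeed, for $|F|=3$ the nerve has at most three vertices. For $|F|\le2$, only bridges can create cycles in it, and Lemma \ref{bridge} applies. So $R$ is a disk or an annulus. If it is an annulus, then $|F|=3$ or there is a bridge, and in both cases $M_0=1$.

The boundary walks of $R$ use only edges on which $M=M_0$. They have trivial holonomy: for a disk because $M_0$ is flat, and for an annulus because $M_0=1$. Since $R$ is planar and all other tiles are coherent, the holonomy of $M$ around $T_*$ is a product of conjugates of these boundary holonomies or their inverses. Hence $T_*$ is coherent, and the theorem of $\T$ holds in $\P^3(\D)$.

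It remains to obtain every large genus. Let $P_1,\dots,P_{3L}$ be the primes used in Lemma \ref{linear}, and put $m=P_1\cdots P_{3L}N$. By Euler's formula, $\T$ has genus
\[
g(m)=1-qm+\tfrac14q(q-1)m^2.
\]
Let $g_1$ be one value obtained in this way. It is odd and coprime to $m$, so its prime divisors are at least five. Modulo each of them, the polynomial $g$ has at most two roots. Now keep $P_1,\dots,P_{3L-1}$. By Dirichlet's theorem, we can choose a new large prime $P_{3L}$, and then a large $N=3^k\equiv1\pmod{g_1}$, so that the new value of $m$ avoids all these roots. The new genus $g_2$ is coprime to $g_1$. Every sufficiently large integer is a non-negative integer combination of $g_1$ and $g_2$, so Lemma \ref{sum} completes the proof. \qed

\section{Variation: arbitrary rings}

Realizations over an arbitrary ring $\R$ with identity are defined in \cite[Section 8]{I}. In terms of lifts, they are given by vectors and covectors on $\R^{n+1}$ whose pairings along edges are units, and coherence is again equivalent to \eqref{coh}. The following statement is proved there under the assumption that $n+1$ is at least the number of black vertices.

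\begin{theorem}
Let $\T$ be a simple tiling of positive genus, and let $n\ge4$. The theorem of $\T$ holds in $\P^n(\R)$ if and only if the group $\R^\times$ is Abelian.
\end{theorem}

\begin{proof}
If $\R^\times$ is Abelian, the product of the holonomies of all tiles is $1$, so there cannot be exactly one incoherent tile. Otherwise, choose non-commuting units $a,c$. The constructions of Section \ref{sec:four} invert only elements of the group generated by $a$ and $c$, and all their edge labels lie in this group. So they apply over $\R$ without change.
\end{proof}

By Theorem \ref{sharp}, the bound $n\ge4$ is optimal here as well.

\begin{thebibliography}{99}
\bibitem{Be} E.~Bertram, Even permutations as a product of two conjugate cycles, \emph{J. Combin. Theory Ser. A} 12 (1972), 368--380.
\bibitem{Bo} A.~Bouchet, Constructing a covering triangulation by means of a nowhere-zero dual flow, \emph{J. Combin. Theory Ser. B} 32 (1982), 316--325.
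\bibitem{FP} S.~Fomin and P.~Pylyavskyy, Incidences and tilings, arXiv:2305.07728.
\bibitem{H} L.~Heffter, Ueber metacyklische Gruppen und Nachbarconfigurationen, \emph{Math. Ann.} 50 (1898), 261--268.
\bibitem{I} A.~Izosimov, Surface topology and incidence theorems over division rings, arXiv:2603.00288.
\bibitem{JLL} Y.~Jiang, P.~Liu, and Z.~Liu, Incidence geometry with polarity and tiled surfaces, arXiv:2611.16862.
\bibitem{K} P.~Keevash, The existence of designs, arXiv:1401.3665.
\bibitem{LN} R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.
\bibitem{N} A.~Nakamoto, Irreducible quadrangulations of the torus, \emph{J. Combin. Theory Ser. B} 67 (1996), 183--201.
\bibitem{PS} P.~Pylyavskyy and M.~Skopenkov, Incidences, tilings, and fields, arXiv:2505.02229.
\bibitem{RG} J.~Richter-Gebert, Meditations on Ceva's theorem, in \emph{The Coxeter Legacy}, Amer. Math. Soc., 2006, 227--254.
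\bibitem{RBG} L.~R\'onyai, L.~Babai, and M.~K.~Ganapathy, On the number of zero-patterns of a sequence of polynomials, \emph{J. Amer. Math. Soc.} 14 (2001), 717--735.
\end{thebibliography}

\end{document}
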